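\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nor}[1]{\lVert{#1}\rVert}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\hh}{\mathcal H}
\newcommand{\pp}{\mathcal P}
\newcommand{\ii}{\mathcal I}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wG}{\widetilde G}
\newcommand{\wK}{\widetilde K}

\begin{document}

\title{Almost $L^p$ matrix coefficients for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

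\begin{abstract}
By a theorem of Cowling, Haagerup and Howe, a positive definite function
that belongs to $L^r(G)$ for all $r>2$ is a weak$^*$ limit of square
integrable matrix coefficients. We show that the analogous statement fails
for every exponent $p>2$. For each such $p$ we exhibit a connected Lie group
$G$ and a positive definite function in $\bigcap_{r>p}L^r(G)$ that is not a
weak$^*$ limit of matrix coefficients in $L^p(G)$. It follows that the group
$C^*$-algebras $C^*_{L^{p+}}(G)$ and $C^*_{L^p}(G)$ are distinct completions.
If $p$ is rational, $G$ can be taken to be $SU(n,2)$, for a suitable $n$, or
any of its lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A standard way to measure how far a unitary representation of a locally
compact group $G$ is from the regular representation is to ask for which
exponents $r$ its matrix coefficients belong to $L^r(G)$. In the most
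important examples, notably for semisimple Lie groups, these exponents form a
half-line that does not contain its endpoint. The space that occurs in
practice is therefore not $L^p(G)$, but the intersection
\[
L^{p+}(G)=\bigcap_{r>p}L^r(G).
\]
This paper is about whether the missing endpoint can be recovered by
approximation.

For $p=2$ it can. M.~Cowling, U.~Haagerup and R.~Howe \cite{CHH} proved that,
on any locally compact group, a cyclic representation defined by a positive
definite function in $L^{2+}(G)$ is weakly contained in the regular
representation. For $p>2$ there is no distinguished representation to compare
with, and its place is taken by a $C^*$-algebra. N.~Brown and E.~Guentner
\cite{BG} introduced the completion $C^*_{L^p}(G)$ defined by the
representations with a dense subspace of vectors whose coefficients are in
$L^p(G)$. S.~Kaliszewski, M.~Landstad and J.~Quigg \cite{KLQ} considered the
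weak$^*$ closure of all the coefficients that lie in $L^p(G)$, which gives a
possibly larger algebra; see \cite{Sh} for a recent account of both notions.
Later, E.~Samei and M.~Wiersma \cite{SW} introduced $C^*_{L^{p+}}(G)$, which
has proved easier to compute on Kunze--Stein groups \cite{SW,dLS}. In these
terms, the theorem of \cite{CHH} says that
$C^*_{L^{2+}}(G)=C^*_{L^2}(G)=C^*_r(G)$. One is led to two questions for $p>2$.
\begin{itemize}
\item[(Q1)] Is the canonical surjection $C^*_{L^{p+}}(G)\to C^*_{L^p}(G)$
always injective?
\item[(Q2)] Is every positive definite function in $L^{p+}(G)$ at least a
weak$^*$ limit of matrix coefficients that belong to $L^p(G)$?
\end{itemize}
A counterexample to (Q2) is also a counterexample to (Q1). Both answers are
positive if the constant function $1$ is a locally uniform limit of positive
definite functions, each of which is in some $L^s(G)$ with $s<\infty$, since it
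is then enough to multiply by these functions. This covers the free groups and
$SL(2,\R)$, whose $L^p$-completions were described by R.~Okayasu \cite{Ok} and
by Wiersma \cite{Wi}. To our knowledge, the literature contains neither a
general proof nor a counterexample for any $p>2$.

We answer both questions in the negative, for all $p>2$. Call $p$
\emph{exceptional} for $G$ if (Q2) fails. Our results are the following.
\begin{itemize}
\item Every real $p>2$ is exceptional for a connected Lie group, namely a
central extension of some $SU(n,2)$ by a closed subgroup of the circle. The
map in (Q1) is then not even injective on $K_0$ (Theorem~\ref{main}).
\item Every rational $p>2$ is exceptional for some $SU(n,2)$ and for all its
lattices (Theorem~\ref{discrete}).
\item There is one finitely presented group for which all the rational
$p>2$ are exceptional (Corollary~\ref{higman}).
\end{itemize}
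Thus $2$ is the only exponent in $[2,\infty)$ for which the theorem of
\cite{CHH} holds on all groups. The group in the first statement has to depend
on $p$, because a second countable group has at most countably many exceptional
exponents (Proposition~\ref{countable}).

Let us describe the proof. The counterexample is a coefficient of a scalar
holomorphic representation $\pi_\la$, with $\la$ in the continuous part of the
Wallach set \cite{VR,Wa}. Its critical exponent is $2(n+1)/\la$, and this is how
all real values of $p$ are reached. Two facts have to be established.

The first is that $\pi_\la$ is isolated, in the sense that it supports a
projection $\Pi$ in $C^*(G)$. We derive this from a Bochner formula of the kind
introduced by E.~Calabi and E.~Vesentini \cite{CV} and by Y.~Matsushima
\cite{Ma}, twisted by the parameter $\la$. For $\la=0$ the same computation
gives property (T), and $\Pi$ is the analogue of the Kazhdan projection
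\cite{AW}. Isolated representations of linear groups are a classical subject
\cite{Vo}, and the unitary dual of $SU(n,2)$ was studied in \cite{KS}. We need
an arbitrary real parameter, hence non-linear groups, and we give a direct
argument.

The second fact is that $\Pi$ annihilates every coefficient in $L^p(G)$. This
does not follow from isolation alone, because a priori the slow decay of the
$\pi_\la$-component of a coefficient could be cancelled by the other
components. As in \cite{CHH}, we use tensor products to reach $L^2$. We tensor
with a second holomorphic representation, chosen so that the product is barely
square integrable, and compare rates of blow-up as the limit of the discrete
series is approached.

Section~\ref{sec:coeff} contains the general facts on exceptional exponents.
Section~\ref{sec:hol} is devoted to the holomorphic representations and to the
estimates just described. The main results are proved in
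Section~\ref{sec:main}. The Appendix collects the standard tools that we use.

\section{Spaces of matrix coefficients}\label{sec:coeff}

In this section $G$ is a locally compact second countable group with a left
Haar measure, and $2\le p<\infty$.

\subsection{Background}

Representations are unitary and strongly continuous, and scalar products are
linear in the first entry. We write
$\sigma_{\xi,\eta}(g)=\scal{\sigma(g)\xi}{\eta}$ for the coefficients of a
representation $\sigma$. The Fourier--Stieltjes algebra $B(G)$ consists of all
the coefficients of all the representations. It is the dual of $C^*(G)$ under
the pairing $\scal{\sigma_{\xi,\eta}}{x}=\scal{\sigma(x)\xi}{\eta}$, see
\cite{Ey}. Positive definite functions are assumed to be continuous.

We say that $\sigma$ is an \emph{$L^p$-representation} if
$\sigma_{\xi,\eta}\in L^p(G)$ for all $\xi,\eta$ in some dense subspace. It is
an \emph{$L^{p+}$-representation} if it is an $L^r$-representation for all
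$r>p$. For $x\in C^*(G)$, let $\nor{x}_{(p)}$ and $\nor{x}_{(p+)}$ be the
suprema of $\nor{\sigma(x)}$ over these two classes. The corresponding
quotients of $C^*(G)$ are $C^*_{L^p}(G)$ and $C^*_{L^{p+}}(G)$. Since
coefficients are bounded,
\begin{equation}\label{monotone}
\nor{x}_{(p)}\le\nor{x}_{(p+)}\le\nor{x}_{(r)},\qquad p<r .
\end{equation}
Finally, we put
\[
\ii_p(G)=\{x\in C^*(G)\mid \scal{u}{x}=0\text{ for all }u\in B(G)\cap L^p(G)\}.
\]
This is a closed two-sided ideal, because $B(G)\cap L^p(G)$ is invariant under
left and right translations. Its annihilator $E_p(G)$ is the weak$^*$ closure
of $B(G)\cap L^p(G)$.

\subsection{Exceptional exponents}

By definition, $p$ is \emph{exceptional} for $G$ if some positive definite
function $\varphi\in L^{p+}(G)$ does not belong to $E_p(G)$.

\begin{prop}\label{countable}
The following facts hold.
\begin{enumerate}[a)]
\item If $p$ is exceptional, then $C^*_{L^{p+}}(G)\to C^*_{L^p}(G)$ is not
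injective.
\item This map is injective for all but countably many $p$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\varphi$ as above and $x\in\ii_p(G)$ with $\scal{\varphi}{x}\ne0$. Write
$\varphi=\pi_{v,v}$ with $v$ cyclic. The coefficients of the vectors in the
span of $\pi(G)v$ are linear combinations of translates of $\varphi$. Hence
$\pi$ is an $L^{p+}$-representation, and $\nor{x}_{(p+)}>0$. If $\sigma$ is an
$L^p$-representation, then $\scal{\sigma(x)\xi}{\eta}=0$ for $\xi,\eta$ in a
dense subspace. Thus $\nor{x}_{(p)}=0$, which proves a).

As for b), let $(x_j)$ be a dense sequence in $C^*(G)$. The monotone functions
$p\mapsto\nor{x_j}_{(p)}$ are all continuous outside a countable set. By
\eqref{monotone}, the two seminorms agree at each common point of continuity.
\end{proof}

\subsection{Subgroups}

The next proposition will allow us to pass to discrete groups.

\begin{prop}\label{transfer}
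Let $\Gamma$ be a countable discrete group.
\begin{enumerate}[a)]
\item Suppose that $\Gamma$ is a lattice in $G$ and that $\varphi$ is positive
definite on $G$. If $\varphi|_\Gamma\in E_p(\Gamma)$, then $\varphi\in E_p(G)$.
\item If $p$ is exceptional for $\Gamma$, then it is exceptional for every
countable discrete group that contains $\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
We first prove a). The group $G$ is unimodular, since it has a lattice. Given
a representation $\tau$ of $\Gamma$, let $\tau^G$ be the induced
representation. It acts by left translations on the functions $F$ on $G$ with
$F(y\gamma)=\tau(\gamma)^{-1}F(y)$. For $f\in C_c(G)$ and a vector $\xi$, put
$F_{f,\xi}(y)=\sum_\gamma f(y\gamma)\tau(\gamma)\xi$, so that
$\nor{F_{f,\xi}}\le C_f\nor{\xi}$. If $u=\tau_{\xi,\eta}$, then
\[
\scal{\tau^G(g)F_{f,\xi}}{F_{f,\eta}}=\sum_{\gamma}k(g,\gamma)u(\gamma)=:T_fu(g),
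\qquad k(g,\gamma)=\int_Gf(g^{-1}y\gamma)\overline{f(y)}\,dy .
\]
Hence $T_f$ is bounded from $B(\Gamma)$ into $B(G)$. It is weak$^*$ continuous,
because its transpose maps the dense subspace $C_c(G)$ of $C^*(G)$ into
finitely supported functions. Moreover, $\int_G\abs{k(g,\gamma)}\,dg$ and
$\sum_\gamma\abs{k(g,\gamma)}$ are uniformly bounded, so that $T_f$ maps
$\ell^p(\Gamma)$ into $L^p(G)$. Therefore $T_fE_p(\Gamma)\subset E_p(G)$.

Now write $\varphi=\pi_{v,v}$, take $\tau=\pi|_\Gamma$ and fix $x\in\ii_p(G)$.
Since $x^*x\in\ii_p(G)$,
\[
\nor{\tau^G(x)F_{f,v}}^2=\scal{T_f(\varphi|_\Gamma)}{x^*x}=0 .
\]
The map $F\mapsto\int_{G/\Gamma}\pi(y)F(y)\,dy$ is bounded, because $G/\Gamma$
has finite measure. It intertwines $\tau^G$ with $\pi$ and sends $F_{f,v}$ to
$\pi(f)v$. Thus $\pi(x)\pi(f)v=0$ for all $f\in C_c(G)$, whence $\pi(x)v=0$ and
$\scal{\varphi}{x}=0$.

To prove b), let $\Gamma\subset H$ and take a positive definite
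$\varphi\in\ell^{p+}(\Gamma)\setminus E_p(\Gamma)$. Its extension by zero is
positive definite and belongs to $\ell^{p+}(H)$. It is not in $E_p(H)$, because
the restriction map $B(H)\to B(\Gamma)$ is weak$^*$ continuous and preserves
$p$-summability.
\end{proof}

\section{Holomorphic representations}\label{sec:hol}

\subsection{The groups and the representations}

Fix an integer $n\ge2$. We write the elements of $SU(n,2)$ as block matrices
$g=(g_{kl})_{k,l=1,2}$, where $g_{11}$ has size $n$ and $g_{22}$ has size $2$.
The group acts on the domain
\[
\mathcal D=\{z\in\C^{n\times2}\mid \nor z<1\}
\qquad\text{by}\qquad
gz=(g_{11}z+g_{12})(g_{21}z+g_{22})^{-1},
\]
where $\nor z$ is the operator norm. Let $\wG$ be the universal cover, $Z$ the
kernel of the covering map, and $\wK$ the preimage of $S(U(n)\times U(2))$. On
$\wG\times\mathcal D$ the function $\det(g_{21}z+g_{22})$ has a continuous
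logarithm, which we normalize to vanish for $g=e$ and use to define real
powers.

We recall the following facts from \cite{VR,Wa,FK}. For each real $\la>1$, the
function $\det(I-w^*z)^{-\la}$ is the reproducing kernel of a Hilbert space
$\hh_\la$ of holomorphic functions on $\mathcal D$. This space is the
orthogonal sum of the spaces $\pp_m$, $m\ge0$, of homogeneous polynomials of
degree $m$. The formula
\[
\pi_\la(g^{-1})f(z)=\det(g_{21}z+g_{22})^{-\la}f(gz)
\]
defines an irreducible representation of $\wG$ on $\hh_\la$, and the
polynomials are smooth vectors.

The constant function $\one$ is the reproducing kernel at $0$. It is thus a
unit vector, and its coefficient is
\[
\varphi_\la(g)=\scal{\pi_\la(g)\one}{\one}=\overline{(\det g_{22})^{-\la}} .
\]
In particular $\varphi_\la\varphi_\mu=\varphi_{\la+\mu}$. The restriction of
$\varphi_\la$ to $\wK$ is the character $\chi_\la(k)=(\det k_{22})^\la$.

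A \emph{$\la$-representation} is a representation of $\wG$ in which $Z$ acts by
$\chi_\la$. An example is $\pi_\la$, and the tensor product of a
$\la$-representation and a $\mu$-representation is a
$(\la+\mu)$-representation. Let $C_\la$ be the closure of $\chi_\la(Z)$ in the
circle $\T$, and define
\[
G_\la=(\wG\times C_\la)\big/\{(\zeta,\chi_\la(\zeta)^{-1})\mid\zeta\in Z\}.
\]
This is a connected unimodular Lie group and a central extension of $SU(n,2)$
by the compact group $C_\la$. It is $SU(n,2)$ itself if $\la$ is an integer. We
identify the $\la$-representations with the representations of $G_\la$ in which
each $t\in C_\la$ acts as the scalar $t$. In the same way, $\chi_\la$ is a
character of the compact subgroup $K_\la$ that is the image of
$\wK\times C_\la$.

The modulus of a coefficient of a $\la$-representation is a function on
$SU(n,2)$. We give $C_\la$ total mass one, so that the $L^r$-norms on $G_\la$
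are computed on $SU(n,2)$. Thus
\begin{equation}\label{norms}
\nor{\varphi_\la}_r^r=I(r\la/2),\qquad
I(s)=\int_{SU(n,2)}\abs{\det g_{22}}^{-2s}\,dg .
\end{equation}
As recalled in Section~\ref{integral}, $I(s)$ is finite if and only if
$s>n+1$, and
\begin{equation}\label{pole}
\lim_{\eps\to0^+}\eps\,I(n+1+\eps)\in(0,\infty).
\end{equation}

\subsection{Primitive vectors}

Let $\sigma$ be a $\la$-representation. On the smooth vectors, the differential
of $\sigma$ gives an action of $\mathfrak{sl}_{n+2}(\C)$. We extend it to
$\mathfrak{gl}_{n+2}(\C)$ by letting the identity matrix act as the scalar
$2\la$, a convention which is compatible with tensor products. The matrix units
and the corresponding operators are denoted by $E_{\alpha\beta}$. From now on,
\[
i,j,k\in\{1,\dots,n\},\qquad a,b,c\in\{n+1,n+2\}.
\]
Put $A_{ia}=E_{ia}$. Its formal adjoint is $A_{ia}^*=-E_{ai}$. We set
\begin{gather*}
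L=\sum_{i,a}A_{ia}^*A_{ia},\qquad
F_{ij}=E_{ij},\qquad F_{ab}=E_{ab}-\la\delta_{ab},\\
N=\sum_aF_{aa}=-\sum_iF_{ii},\qquad
Q=\sum_{i,j}F_{ij}F_{ji}+\sum_{a,b}F_{ab}F_{ba},
\end{gather*}
and we normalize the Casimir operator as
\[
\Omega=\la^2-n\la-\frac12\sum_{\alpha,\beta}E_{\alpha\beta}E_{\beta\alpha}.
\]
From $[E_{ia},E_{ai}]=E_{ii}-E_{aa}$ we get
\begin{equation}\label{mixed}
\sum_{i,a}(E_{ia}E_{ai}+E_{ai}E_{ia})=-2L-(n+2)N-2n\la .
\end{equation}
The remaining terms of the Casimir sum add up to $Q+2\la N+2\la^2$. Therefore
\begin{equation}\label{casimir}
L=\Omega+\frac12Q+\Bigl(\la-\frac{n+2}2\Bigr)N .
\end{equation}
The closure $\overline\Omega$ is self-adjoint, and its spectral projections
commute with $\sigma$ (see Section~\ref{laplace}).

A \emph{$\chi$-vector} is a vector on which $K_\la$ acts by $\chi_\la$. We
denote by $P_\chi$ the orthogonal projection onto the $\chi$-vectors. A smooth
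$\chi$-vector is annihilated by all the $F_{ij}$ and $F_{ab}$, so that
$L=\Omega$ on it. Since $P_\chi$ preserves the smooth vectors and commutes with
$\Omega$, the restriction of $\overline\Omega$ to the $\chi$-vectors is the
closure of the restriction of $L$ to the smooth ones. In particular, it is
non-negative.

A smooth $\chi$-vector is called \emph{primitive} if it is annihilated by all
the $A_{ia}$. These notions make sense in any representation of $G_\la$,
because the $\chi$-vectors lie in the invariant subspace on which $C_\la$ acts
by $t\mapsto t$.

\begin{lem}\label{heat}
Let $\la>1$. There exists a self-adjoint element
$\theta\in L^1(G_\la)\cap L^2(G_\la)$ such that, for every representation
$\sigma$ of $G_\la$:
\begin{enumerate}[a)]
\item $\sigma(\theta)=e^{-\overline\Omega}P_\chi$;
\item the primitive vectors are exactly the $\chi$-vectors in
$\ker\overline\Omega$, and $\sigma(\theta)^m$ converges strongly to the
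orthogonal projection $P^\sigma$ onto them;
\item if $v$ is primitive, then $\sigma_{v,v}=\nor v^2\varphi_\la$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the basis of the Lie algebra of $G_\la$ formed by the matrices
$\frac12(E_{ia}+E_{ai})$ and $\frac{\sqrt{-1}}2(E_{ia}-E_{ai})$, together with
a basis of the Lie algebra of $K_\la$ which is orthonormal for an invariant
scalar product. Let $\Delta$ be the sum of the squares of its elements, and
$h$ the heat kernel of $\Delta$ at time one (see Section~\ref{laplace}). The
operator $\Delta$ commutes with $K_\la$. By \eqref{mixed}, on the smooth
$\chi$-vectors $\Delta=-L-c_0$, where the real constant $c_0$ does not depend on
$\sigma$. Hence a) holds for
\[
\theta=e^{c_0}\,(\overline{\chi_\la}\,dk)*h,
\]
where $dk$ is the normalized Haar measure of $K_\la$. The element $\theta$ is
self-adjoint because its image in the regular representation is.

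A $\chi$-vector $v\in\ker\overline\Omega$ satisfies $v=e^{c_0}\sigma(h)v$.
It is therefore analytic, and $\sum\nor{A_{ia}v}^2=\scal{Lv}v=0$. The converse
inclusion is clear. The convergence in b) follows from a) and the spectral
theorem.

Finally, let $v$ be a primitive unit vector. By the Poincar\'e--Birkhoff--Witt
theorem, the enveloping algebra is spanned by monomials with the $E_{ai}$ on
the left, the $E_{ia}$ on the right and the remaining generators in the middle.
It follows that, for $X$ in the enveloping algebra, $\scal{Xv}{v}$ depends only
on $X$ and $\la$. In $\pi_\la$ we have $A_{ia}=-\partial/\partial z_{ia}$, so
that $\one$ is primitive. Thus the real analytic functions $\sigma_{v,v}$ and
$\varphi_\la$ have the same derivatives at the identity, and they coincide.
\end{proof}

In the range of the discrete series, the primitive part of a coefficient is
controlled by the $L^2$-norm.

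\begin{lem}\label{ltwo}
Let $\nu>n+1$ and let $\rho$ be a representation of $G_\nu$. If
$\rho_{\xi,\eta}\in L^2(G_\nu)$, then
\[
\abs{\scal{P^\rho\xi}{\eta}}\le\frac{\nor{\rho_{\xi,\eta}}_2}{\nor{\varphi_\nu}_2}.
\]
\end{lem}
\begin{proof}
Let $\theta$ be given by Lemma~\ref{heat} for $G_\nu$, let $\theta_m$ be its
$m$-th convolution power, and let $R$ be the left regular representation. Then
$\theta_m=R(\theta)^{m-1}\theta$ converges in $L^2(G_\nu)$ to a primitive vector
$\theta_\infty$ of $R$. Since $\theta_m$ is self-adjoint,
$\scal{R(g)\theta_m}{\theta_m}=\overline{\theta_{2m}(g)}$. Passing to the limit
and using item c) of Lemma~\ref{heat}, we find
\[
\overline{\theta_\infty}=R_{\theta_\infty,\theta_\infty}
=\nor{\theta_\infty}_2^2\,\varphi_\nu .
\]
Taking norms gives $\nor{\theta_\infty}_2\le1/\nor{\varphi_\nu}_2$. The claim now
follows from
\[
\scal{P^\rho\xi}{\eta}=\lim_m\int_{G_\nu}\theta_m(g)\rho_{\xi,\eta}(g)\,dg
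=\int_{G_\nu}\theta_\infty(g)\rho_{\xi,\eta}(g)\,dg .\qedhere
\]
\end{proof}

\subsection{A spectral gap}

The fact that the group has rank two is used in the following inequality.

\begin{prop}\label{gap}
Suppose that $1<\la<n-1$ and put $\kappa=2(n-1-\la)$. Let $\sigma$ be a
$\la$-representation. Then:
\begin{enumerate}[a)]
\item $\nor{Lv}^2\ge\kappa\scal{Lv}{v}$ for every smooth $\chi$-vector $v$;
\item the spectrum of $\overline\Omega$ on the $\chi$-vectors is contained in
$\{0\}\cup[\kappa,\infty)$.
\end{enumerate}
\end{prop}
\begin{proof}
The commutation relations of $\mathfrak{gl}_{n+2}$ give
$[A_{jb},A_{ia}^*]=\delta_{ij}E_{ab}-\delta_{ab}E_{ji}$. Since $E_{ji}v=0$ and
$E_{ab}v=\la\delta_{ab}v$, it follows that
\begin{equation}\label{comm}
[A_{jb},A_{ia}^*]A_{kc}v=\la\delta_{ij}\delta_{ab}A_{kc}v
-\delta_{ij}\delta_{ac}A_{kb}v-\delta_{ab}\delta_{ik}A_{jc}v .
\end{equation}
We contract \eqref{comm} in two ways. For fixed $j$ and $b$,
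\begin{align*}
\sum_{i,a}[A_{jb},A_{ia}^*]A_{ia}v&=(\la-2-n)A_{jb}v,\\
\sum_{i,a}[A_{ja},A_{ia}^*]A_{ib}v&=(2\la-1-2n)A_{jb}v .
\end{align*}
Put $H_{ab}=\sum_iA_{ia}^*A_{ib}v$ and
\[
S_1=\sum_{i,j,a,b}\nor{A_{ia}A_{jb}v}^2,\qquad
S_2=\sum_{i,j,a,b}\scal{A_{ja}A_{ib}v}{A_{ia}A_{jb}v}.
\]
The $A_{ia}$ commute with each other, and $\sum\nor{A_{jb}v}^2=\scal{Lv}v$.
Hence the two contractions yield
\begin{align*}
\nor{Lv}^2&=\sum_{i,j,a,b}\scal{A_{jb}A_{ia}^*A_{ia}v}{A_{jb}v}
=S_1-(n+2-\la)\scal{Lv}{v},\\
\sum_{a,b}\nor{H_{ab}}^2&=\sum_{i,j,a,b}\scal{A_{ja}A_{ia}^*A_{ib}v}{A_{jb}v}
=S_2-(2n+1-2\la)\scal{Lv}{v}.
\end{align*}
In particular $S_2$ is real, and $S_2\le S_1$ by the Cauchy--Schwarz
inequality. Furthermore, $Lv$ is the sum of the two vectors $H_{aa}$. Therefore
\[
\frac12\nor{Lv}^2\le\sum_{a,b}\nor{H_{ab}}^2\le\nor{Lv}^2-(n-1-\la)\scal{Lv}{v},
\]
which is a).

The inequality extends by closure to all the $\chi$-vectors in the domain of
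$\overline\Omega$. It would be violated by a non-zero $\chi$-vector whose
spectral measure is supported in a compact subset of $(0,\kappa)$. Since
$\overline\Omega\ge0$ on the $\chi$-vectors, b) follows.
\end{proof}

\subsection{Tensor products}

If $v$ is primitive for $\sigma$, then $v\otimes\one$ is primitive for
$\sigma\otimes\pi_\mu$. We now show that the vectors above the gap behave in the
opposite way when $\la+\mu$ is close to $n+1$.

\begin{prop}\label{tensor}
Let $\la$ and $\kappa$ be as in Proposition~\ref{gap}, let $0<\eps<1$ and put
$\mu=n+1-\la+\eps$. Let $\sigma$ be a $\la$-representation on $\hh$ for which
$\overline\Omega\ge\kappa$, and put $\rho=\sigma\otimes\pi_\mu$. Then
\[
\nor{P^\rho(\xi\otimes\one)}^2\le\frac{\mu\eps}{\kappa}\nor\xi^2,\qquad\xi\in\hh .
\]
\end{prop}
\begin{proof}
Observe that $\mu>2$. We first compute in $\pi_\mu$. Here $\Omega=0$, because
$\Omega\one=0$ and $\one$ is cyclic. The operators $F_{ij}$ and $F_{ab}$ form the
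differential of the action $f(z)\mapsto f(k_1^{-1}zk_2)$ of
$GL_n(\C)\times GL_2(\C)$, so that $N=m$ on $\pp_m$. The irreducible components
of $\pp_m$ are indexed by the pairs $m_1\ge m_2\ge0$ with $m_1+m_2=m$. On such a
component $Q$ is the sum of the Casimir eigenvalues of the two factors, namely
\[
m_1(2m_1+n)+m_2(2m_2+n-4)\le2m^2+nm .
\]
Hence \eqref{casimir} gives
\begin{equation}\label{upper}
0\le L\le m(m+\mu-1)\qquad\text{on }\pp_m .
\end{equation}

Let $w$ be a primitive vector of $\rho$, and write $w=\sum_mw_m$ with
$w_m\in\hh\otimes\pp_m$. For a polynomial $f$, let $w^f\in\hh$ be the partial
scalar product of $w$ with $f$. The identity
$\sigma(g)w^f=(\rho(g)w)^{\pi_\mu(g)f}$ shows that $w^f$ is smooth. Thus $w_m$
is a finite sum of tensors of smooth vectors, and the computations below are
justified. Put
\[
\alpha_m=\nor{w_m}^2,\qquad\beta_m=\scal{(1\otimes L)w_m}{w_m}.
\]

Since $\wK$ preserves the degree, each $w_m$ is a $\chi$-vector of $\rho$. This
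means that $(F\otimes1)w_m=-(1\otimes F)w_m$ whenever $F$ is one of the $F_{ij}$
or $F_{ab}$. Consequently $(Q\otimes1)w_m=(1\otimes Q)w_m$ and
$(N\otimes1)w_m=-mw_m$. We apply \eqref{casimir} to each factor and subtract.
As $n+2-\la-\mu=1-\eps$, we obtain
\[
(L\otimes1)w_m=(\Omega\otimes1)w_m+(1\otimes L)w_m+(1-\eps)m\,w_m .
\]
On the other hand, $w$ is primitive and $A_{ia}$ lowers the degree of a
polynomial by one. Hence $(A_{ia}\otimes1)w_m=-(1\otimes A_{ia})w_{m+1}$, and
so $\scal{(L\otimes1)w_m}{w_m}=\beta_{m+1}$. Using $\Omega\ge\kappa$, we arrive at
\begin{equation}\label{recursion}
\beta_{m+1}\ge\beta_m+\bigl(\kappa+(1-\eps)m\bigr)\alpha_m,\qquad m\ge0 .
\end{equation}

For $m\ge1$ set $\gamma_m=\beta_m/(m+\mu-1)$, so that $m\alpha_m\ge\gamma_m$ by
\eqref{upper}. The case $m=0$ of \eqref{recursion} gives
$\gamma_1\ge\kappa\alpha_0/\mu$. For $m\ge1$ it gives
\[
\gamma_{m+1}\ge\Bigl(1-\frac{\eps}{m+\mu}\Bigr)\gamma_m
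\ge\Bigl(1-\frac{\eps}{m+1}\Bigr)\gamma_m
\ge\Bigl(\frac m{m+1}\Bigr)^{\eps}\gamma_m .
\]
Thus $\gamma_m\ge\gamma_1m^{-\eps}$, and
\[
\nor w^2\ge\sum_{m\ge1}\alpha_m\ge\gamma_1\sum_{m\ge1}m^{-1-\eps}
\ge\frac{\kappa}{\mu\eps}\,\nor{w_0}^2 .
\]
Since $\scal{\xi\otimes\one}{w}=\scal{\xi\otimes\one}{w_0}$, the claim follows by
taking the supremum over the primitive unit vectors $w$.
\end{proof}

\section{Main results}\label{sec:main}

Fix $p\in(2,\infty)$. Throughout this section $n$ is an integer and $\la$ a
real number such that
\begin{equation}\label{choice}
n>\max\Bigl\{\frac p2-1,\ \frac{p+2}{p-2}\Bigr\},\qquad\la=\frac{2(n+1)}p .
\end{equation}
The condition on $n$ says precisely that $1<\la<n-1$. As above,
$\kappa=2(n-1-\la)$.

\subsection{Lie groups}

\begin{thm}\label{main}
Let $p\in(2,\infty)$, choose $n$ and $\la$ as in \eqref{choice}, and put
$G=G_\la$. Then:
\begin{enumerate}[a)]
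\item the positive definite function $\varphi_\la$ belongs to $L^r(G)$ if and
only if $r>p$;
\item there is a projection $\Pi\in C^*(G)$ such that
$\scal{\varphi_\la}{\Pi}=1$ and
\[
\scal{u}{\Pi}=0\qquad\text{for all }u\in B(G)\cap L^p(G),
\]
so that $p$ is exceptional for $G$;
\item the canonical map $C^*_{L^{p+}}(G)\to C^*_{L^p}(G)$ is not injective, and
the kernel of the induced map on $K_0$ contains an element of infinite order.
\end{enumerate}
\end{thm}
\begin{proof}
Item a) follows from \eqref{norms}, since $p\la/2=n+1$.

We prove b). By Lemma~\ref{heat} and Proposition~\ref{gap}, for every
representation $\sigma$ of $G$,
\[
\nor{\sigma(\theta)^m-P^\sigma}\le e^{-m\kappa}.
\]
Hence the powers of $\theta$ converge in $C^*(G)$ to a projection $\Pi$, and
$\sigma(\Pi)=P^\sigma$ for all $\sigma$. Since $\one$ is primitive,
$\scal{\varphi_\la}{\Pi}=1$.

Take $u=\sigma_{\xi,\eta}\in L^p(G)$. Replacing $\xi$ and $\eta$ by $P_\chi\xi$
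and $P_\chi\eta$ does not change $\scal u\Pi=\scal{P^\sigma\xi}{\eta}$. It
replaces $u$ by an average of two-sided $K_\la$-translates with unimodular
weights, which is still in $L^p(G)$. We may therefore assume that $\xi$ and
$\eta$ are $\chi$-vectors and that $\sigma$ is a $\la$-representation.

Let $\hh^{(0)}$ and $\hh^{(1)}$ be the spectral subspaces of $\overline\Omega$
for $\{0\}$ and for $[\kappa,\infty)$. They are invariant and orthogonal. By
Proposition~\ref{gap},
\[
\xi=\xi_0+\xi_1,\qquad\eta=\eta_0+\eta_1,
\]
where $\xi_0,\eta_0\in\hh^{(0)}$ are primitive and $\xi_1,\eta_1\in\hh^{(1)}$.
We have to show that $\scal u\Pi=\scal{\xi_0}{\eta_0}$ vanishes.

Fix $0<\eps<1$ and put
\[
\mu=n+1-\la+\eps,\qquad\nu=\la+\mu=n+1+\eps,\qquad\rho=\sigma\otimes\pi_\mu .
\]
The projection $P^\rho$ preserves the two invariant subspaces
$\hh^{(0)}\otimes\hh_\mu$ and $\hh^{(1)}\otimes\hh_\mu$, and it fixes
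$\xi_0\otimes\one$. Proposition~\ref{tensor}, applied to the restriction of
$\sigma$ to $\hh^{(1)}$, gives
\begin{equation}\label{first}
\bigl|\scal{P^\rho(\xi\otimes\one)}{\eta\otimes\one}-\scal{\xi_0}{\eta_0}\bigr|
=\bigl|\scal{P^\rho(\xi_1\otimes\one)}{P^\rho(\eta_1\otimes\one)}\bigr|
\le\frac{\mu\eps}\kappa\nor\xi\nor\eta .
\end{equation}

Next, define $r\in(2,\infty)$ by $1/p+1/r=1/2$, so that $r(n+1-\la)/2=n+1$. The
coefficient of the $\nu$-representation $\rho$ corresponding to
$\xi\otimes\one$ and $\eta\otimes\one$ is $u\varphi_\mu$. By H\"older's
inequality on $SU(n,2)$ and by \eqref{norms},
\[
\nor{u\varphi_\mu}_2\le\nor u_p\,I(n+1+r\eps/2)^{1/r}<\infty .
\]
Thus Lemma~\ref{ltwo} applies. Together with \eqref{pole}, it shows that for
small $\eps$
\begin{equation}\label{second}
\abs{\scal{P^\rho(\xi\otimes\one)}{\eta\otimes\one}}
\le\nor u_p\,\frac{I(n+1+r\eps/2)^{1/r}}{I(n+1+\eps)^{1/2}}
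\le C\nor u_p\,\eps^{1/2-1/r}=C\nor u_p\,\eps^{1/p},
\end{equation}
where $C$ does not depend on $\eps$. Letting $\eps\to0$ in \eqref{first} and
\eqref{second}, we conclude that $\scal{\xi_0}{\eta_0}=0$.

Finally, we prove c). As in the proof of Proposition~\ref{countable},
$\pi_\la$ is an $L^{p+}$-representation, and $\Pi$ vanishes in $C^*_{L^p}(G)$.
The $K_\la$-isotypic subspaces of $\hh_\la$ are finite dimensional, since the
centre of $K_\la$ acts on the spaces $\pp_m$ by distinct characters. Hence
$\pi_\la$ maps $C^*_{L^{p+}}(G)$ into the compact operators, and it induces a
homomorphism $K_0(C^*_{L^{p+}}(G))\to\Z$. This homomorphism sends $[\Pi]$ to
$1$, because $\pi_\la(\Pi)$ is the projection onto the constants.
\end{proof}

\subsection{Discrete groups}

If $p$ is rational, we can choose $n$ in \eqref{choice} so that $\la$ is an
integer, and then $G_\la=SU(n,2)$. For instance, $p=4$ is exceptional for
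$SU(5,2)$, with $\la=3$.

\begin{thm}\label{discrete}
Let $p>2$ be rational, and choose $n$ in \eqref{choice} so that $\la$ is an
integer. Then $p$ is exceptional for every lattice $\Gamma$ in $SU(n,2)$. In
particular, the canonical map
$C^*_{\ell^{p+}}(\Gamma)\to C^*_{\ell^p}(\Gamma)$ is not injective.
\end{thm}
\begin{proof}
By Theorem~\ref{main} and item a) of Proposition~\ref{transfer},
$\varphi_\la|_\Gamma\notin E_p(\Gamma)$. It remains to check that
$\varphi_\la|_\Gamma\in\ell^r(\Gamma)$ for all $r>p$. For $g,y\in SU(n,2)$,
\[
\det(gy)_{22}=\det g_{22}\cdot\det y_{22}\cdot
\det\bigl(I+g_{22}^{-1}g_{21}\,y_{12}y_{22}^{-1}\bigr).
\]
Both $g_{22}^{-1}g_{21}$ and $y_{12}y_{22}^{-1}$ are contractions, so that the
last determinant has modulus at most $4$. Hence, if $U$ is a compact
neighbourhood of the identity, there is a constant $C$ such that
$\abs{\varphi_\la(g)}\le C\abs{\varphi_\la(gy)}$ for all $g$ and all $y\in U$.
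Choosing $U$ so that the sets $\gamma U$ are disjoint, we get
\[
\sum_{\gamma\in\Gamma}\abs{\varphi_\la(\gamma)}^r
\le\frac{C^r}{\abs U}\nor{\varphi_\la}_r^r<\infty .\qedhere
\]
\end{proof}

\begin{cor}\label{higman}
There is a finitely presented group for which every rational $p>2$ is
exceptional. Its exceptional exponents thus form a countable dense subset of
$(2,\infty)$.
\end{cor}
\begin{proof}
Each $SU(n,2)$ has a cocompact lattice \cite{Bo}, and such a lattice is finitely
presented. By \cite{Hi}, there is a finitely presented group that contains a
copy of every finitely presented group. Apply Theorem~\ref{discrete}, item b)
of Proposition~\ref{transfer} and Proposition~\ref{countable}.
\end{proof}

For irrational $p$ our examples have a circle in their centre. We do not know
whether an irrational exponent can be exceptional for a discrete group.

\section{Appendix: some tools from Lie theory}

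\subsection{Laplace and Casimir operators}\label{laplace}

Let $H$ be a connected unimodular Lie group and $\sigma$ a representation of
$H$. All the operators below are defined on the smooth vectors. We use the
following results of \cite{Ne,NS}.
\begin{enumerate}[i)]
\item If $\Delta$ is the sum of the squares of the elements of a basis of the
Lie algebra, then $d\sigma(\Delta)$ is essentially self-adjoint. The heat kernel
$h$ of $\Delta$ at time one belongs to $L^1(H)\cap L^2(H)$ and satisfies
$\sigma(h)=\exp\overline{d\sigma(\Delta)}$. Every vector in the range of
$\sigma(h)$ is analytic.
\item If $X$ is a symmetric element of the centre of the enveloping algebra,
then $d\sigma(X)$ is essentially self-adjoint.
\end{enumerate}
In the situation of ii), $\sigma(H)$ preserves the smooth vectors and commutes
with $d\sigma(X)$. It therefore commutes with the spectral projections of the
closure.

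\subsection{The integral $I(s)$}\label{integral}

The positive restricted roots of $SU(n,2)$ are $t_1\pm t_2$, with multiplicity
$2$, the $t_l$, with multiplicity $2(n-2)$, and the $2t_l$, with multiplicity
$1$. In Cartan coordinates $\abs{\det g_{22}}=\cosh t_1\cosh t_2$. The
integration formula for the Cartan decomposition \cite[Chapter~I, \S5]{He},
with $y_l=\sinh^2t_l$, gives
\[
I(s)=c\int_0^\infty\!\!\int_0^\infty
\frac{(y_1y_2)^{n-2}(y_1-y_2)^2}{(1+y_1)^s(1+y_2)^s}\,dy_1\,dy_2
\]
for some $c>0$. The region where $y_2\le1$ and $y_1\ge2$ shows that $I(s)=\infty$
if $s\le n+1$. For $s>n+1$, expanding the square yields
\[
I(s)=2c\,(M_nM_{n-2}-M_{n-1}^2),\qquad
M_l=\int_0^\infty\frac{y^l\,dy}{(1+y)^s}=\frac{l!\,\Gamma(s-l-1)}{\Gamma(s)} .
\]
At $s=n+1$ the function $M_n$ has a simple pole, whereas $M_{n-1}$ and $M_{n-2}$
are finite and positive. This proves \eqref{pole}.

\end{document}
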